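\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\input xy
\xyoption{all}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Alg{\textup{Alg}}
\newcommand\Mod{\textup{Mod}}
\newcommand\Hom{\textup{Hom}}
\newcommand\Map{\textup{Map}}
\newcommand\End{\textup{End}}
\newcommand\id{\textup{id}}
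\newcommand\opp{\textup{opp}}
\newcommand\Sh{\mathit{Sh}}
\newcommand\PrL{\mathrm{Pr}^{L}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand\G{\Gamma}
\newcommand\vn{\varnothing}
\newcommand\bs{\backslash}
\newcommand\ot{\otimes}
\newcommand\one{\mathbf{1}}
\newcommand{\isom}{\stackrel{\sim}{\to}}
\newcommand\sss{\subsubsection}

\title{A short proof of the Tao--Travkin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao and Travkin proved that the Hecke category is the monoidal colimit of its subcategories of finite type. Li, Nadler, Varshavsky and Yun reproved this in axiomatic form. We give a shorter, self-contained proof of the axiomatic theorem, in which the induction over Schubert cells comes down to one Cartesian square of functor categories. We also make explicit a linearity hypothesis used in the earlier proof, and show that it cannot be dropped.
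\end{abstract}

\maketitle

\tableofcontents

\section{Statements}

\subsection{Tao--Travkin equivalence}\label{ss:TT}

Let $(W,I)$ be a Coxeter system. Write $\cD$ for the poset of subsets $J\subset I$ of \emph{finite type}, that is, those generating a finite subgroup $W_J$. Suppose that the groups $W_J$ act compatibly on the right on a set $N$. A map $f:W\to N$ equivariant under all of them can be built by induction on length, starting from any value $f(e)$. Each descent $s$ of $w$ prescribes $f(w)=f(ws)s$, and the prescriptions agree because the descents of $w$ generate a finite group. This is one way to see that $W$ is the colimit of the groups $W_J$.

Tao and Travkin discovered that Hecke categories have the same presentation. Take a connected Kac--Moody group $\cG$ over an algebraically closed field, or the neutral component of a loop group. Let $W$ be its Weyl group, $\cB$ a Borel (or Iwahori) subgroup, and $\cP_J\supset\cB$ the parabolic subgroup of type $J\in\cD$. Convolution of $\ell$-adic sheaves gives monoidal categories
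\[
\cH_J=\Sh(\cB\bs\cP_J/\cB)\ \subset\ \cH=\Sh(\cB\bs\cG/\cB).
\]
They are objects of $\Alg(\PrL)$, where $\PrL$ denotes presentable $\infty$-categories and colimit-preserving functors, with Lurie's tensor product.

\begin{theorem}[\cite{TT}, \cite{LNVY}]\label{th:TT}
The inclusions $\cH_J\subset\cH$ induce an equivalence $\colim_{J\in\cD}\cH_J\isom\cH$ in $\Alg(\PrL)$.
\end{theorem}

\subsection{Main result}

\sss{Goal and earlier work}
The original proof \cite{TT}, written for $D$-modules and simply-connected groups, applies Reedy-type methods to a category of Demazure varieties. Li, Nadler, Varshavsky and Yun \cite{LNVY} gave a much shorter proof in an axiomatic setting. They attribute its core to forthcoming work of Dhillon, Varshavsky and Yang. Their method is to compute $\colim_J\cH\ot_{\cH_J}\cN$ one Schubert cell at a time. Each step draws on the theory of weak elementary expansions of diagrams of categories \cite[\S A.4]{LNY}, a pushout criterion for recollements \cite[Cor.~A.2.2]{LNY}, and the acyclicity of a subposet of $\cD$, which comes from Quillen's Theorem~A.

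We simplify that proof in two ways.
\begin{itemize}
\item We study linear functors out of $\cH$, in analogy with the maps $f$ above. All transition functors become restrictions, no tensor product of categories has to be analysed, and the theorem follows by the Yoneda lemma.
\item When a cell with descent set $R$ is added, we compare the term indexed by $J$ with the term indexed by $J\cap R$. The comparison is a Cartesian square for \emph{every} $J$, and the limit of these squares is the inductive step. Expansions and the acyclicity lemma are no longer needed.
\end{itemize}
The only outside inputs are basic properties of the Bruhat order and generalities on algebras and modules.

We keep from \cite{LNVY} the passage to modules, the filtration by the sets $YW_J$, and the distinction between those $J$ that meet $R$ and those that do not. The map $J\mapsto J\cap R$ occurs there too, as a map of posets in the proof of acyclicity. Adding chambers in order of length is the classical way to contract a Davis complex or a building \cite{Da, Mi}. Our two general lemmas, \ref{l:mod} and \ref{l:rec}, are forms of known facts, and we include their proofs.

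\sss{Axiomatic setting}\label{sss:abs}
From now on $(W,I)$ is any Coxeter system, with its Bruhat order, and $\cY$ is the poset of finite nonempty down-closed subsets of $W$. Categories are $\infty$-categories, and modules are right modules in $\PrL$.

As in \cite[\S1.2.2]{LNVY}, let $\cH\in\Alg(\PrL)$ be stable and carry a recollement structure indexed by $W$ (compare \cite{AMR}). Thus each down-closed $Y\subset W$ determines a full stable subcategory $\cH(Y)$, increasing with $Y$, with $\cH(W)=\cH$ and with the following properties.
\begin{enumerate}
\item[(R1)] For $Y\in\cY$, the inclusion $\cH(Y)\subset\cH$ has a left adjoint $i_Y^*$ and a colimit-preserving right adjoint $i_Y^!$. Both carry $\cH(Z)$ into $\cH(Y\cap Z)$ for all $Z\in\cY$.
\item[(R2)] $\cH=\colim_{Y\in\cY}\cH(Y)$ in $\PrL$.
\end{enumerate}
The quotient $\cH(Y')/\cH(Y)$ depends only on the set $Y'-Y$ and is written $\cH(Y'-Y)$. Put $\cH_J=\cH(W_J)$. The unit $\one$ is assumed to lie in $\cH_\vn=\cH(e)$. The two compatibility conditions are as follows, for each $J\in\cD$.
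\begin{enumerate}
\item If $Y\in\cY$ and $YW_J=Y$, then right multiplication by $\cH_J$ preserves $\cH(Y)$ and commutes with $i_Y^*$ and $i_Y^!$. In other words, this recollement is one of $\cH_J$-modules.
\item If $w$ is the least element of $wW_J$, then multiplication gives an equivalence $\cH(w)\ot_{\cH_\vn}\cH_J\isom\cH(wW_J)$.
\end{enumerate}
By (1), the $\cH_J$ are monoidal subcategories of $\cH$. The main result is \cite[Theorem~1.2.3]{LNVY}:

\begin{theorem}\label{th:abs}
If \textup{(1)} and \textup{(2)} hold, then the inclusions $\cH_J\subset\cH$ induce an equivalence $\colim_{J\in\cD}\cH_J\isom\cH$ in $\Alg(\PrL)$.
\end{theorem}

\begin{cor}\label{c:mod}
Restriction of scalars $\Mod_{\cH}\to\lim_{J\in\cD^{\opp}}\Mod_{\cH_J}$ is an equivalence. The same holds for left modules.
\end{cor}

The variant for extended Hecke categories, \cite[Theorem~1.4.1]{LNVY}, is obtained there from this corollary by a formal descent argument, which we do not revisit.

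\begin{remark}\label{r:lin}
The wording of (1) in \cite{LNVY} mentions only that $\cH(Y)$ is preserved. The linearity of the adjoints enters in \S2.2 of that paper, where the recollements are treated as recollements of $\cH_J$-modules. It has to be read as part of the hypothesis, since the theorem is false without it (\S\ref{ss:ex}). It holds in the geometric examples, as we check next.
\end{remark}

\subsection{Application: Kac--Moody groups}

To deduce Theorem~\ref{th:TT}, let $\cH(Y)$ consist of the sheaves supported on $\cG_Y=\bigcup_{y\in Y}\cB y\cB$.

If $YW_J=Y$, the preimage of $\cG_Y$ under the proper multiplication map $\cG\times^{\cB}\cP_J\to\cG$ is $\cG_Y\times^{\cB}\cP_J$. Base change and the K\"unneth formulas then give (1).

For (2) we recall the argument of \cite[Lemma~1.6.2]{LNVY}. If $w$ is least in $wW_J$, then $\cB w\cB\times^{\cB}\cP_J\isom\cB w\cP_J$. So convolution with the constant sheaf on $\cB w\cB$, viewed as a functor $\cH_J\to\cH(wW_J)$, is pullback along
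\[
(\cB\cap w^{-1}\cB w)\bs\cP_J/\cB\to\cB\bs\cP_J/\cB .
\]
Both stacks are pro-unipotent gerbes over the double quotient of the Levi factor of $\cP_J$ by its Borel subgroup, so this pullback is an equivalence. Hence $\cH(wW_J)$ and $\cH(w)$ are free over $\cH_J$ and $\cH_\vn$ respectively, on the same generator. This gives (2).

The same verification applies in any sheaf theory with base change, K\"unneth formulas and invariance under pro-unipotent gerbes.

\subsection*{AI disclosure} This paper was written by an AI system.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:abs}: reduction to linear functors}

\sss{The Bruhat order}\label{sss:Br}
Let $R_w=\{s\in I\mid ws<w\}$. We use three standard facts \cite[\S\S2.2, 2.4]{BB}.
\begin{enumerate}
\item[(a)] If $J\cap R_w=\vn$, then $w$ is the least element of $wW_J$.
\item[(b)] If $Y\in\cY$ and $J\in\cD$, then $YW_J\in\cY$. Indeed, an element of $YW_J$ has a reduced word made of a reduced word for an element of $Y$ followed by letters from $J$, so its subwords lie in $YW_J$.
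\item[(c)] $R_w\in\cD$. Indeed, for $s\in R_w$ some reduced word for $w$ ends in $s$, so the finite set $\{x\le w\}$ is stable under right multiplication by $s$. It therefore contains $W_{R_w}$.
\end{enumerate}

\sss{Linear functors}
Let $\cA=\colim_{J\in\cD}\cH_J$ in $\Alg(\PrL)$, and let $T:\cA\to\cH$ be the canonical functor. Fix an $\cA$-module $\cN$. For $Y\in\cY$ or $Y=W$, put
\[
\G_J(Y)=\Fun_{\cH_J}\big(\cH(YW_J),\cN\big),\qquad \G(Y)=\lim_{J\in\cD^{\opp}}\G_J(Y).
\]
Here $\Fun_{\cH_J}$ is the stable category of colimit-preserving $\cH_J$-linear functors. Restricting the source and the scalars makes $\G_J(Y)$ contravariant in $(Y,J)$.

\begin{theorem}\label{th:free}
Evaluation at $\one$ is an equivalence $\G(W)\isom\cN$.
\end{theorem}

We prove this in \S\ref{ss:free}. To deduce Theorem~\ref{th:abs} we need a formal property of colimits of algebras. It is the analogue for $\PrL$ of \cite[Cor.~4.8.5.13]{HA}.

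\begin{lemma}\label{l:mod}
Restriction $\Mod_\cA\to\lim_{J\in\cD^{\opp}}\Mod_{\cH_J}$ is an equivalence, and likewise for left modules.
\end{lemma}

\begin{proof}
We treat left modules; reversing the products gives the other case. Since $\cD$ has a least element, both sides have a forgetful functor to $\lim_{\cD^{\opp}}\PrL=\PrL$. It suffices to show that each arrow $F:\cX\to\cX'$ of $\PrL$ has the same space of lifts to the two sides. As an object of $\Fun(\Delta^1,\PrL)$, the arrow $F$ has an endomorphism algebra in $\PrL$, namely
\[
\End(F)=\Fun^L(\cX,\cX)\times_{\Fun^L(\cX,\cX')}\Fun^L(\cX',\cX').
\]
By its universal property \cite[\S4.7.1]{HA}, the space of lifts of $F$ to $\cS$-modules is $\Map_{\Alg}(\cS,\End(F))$, naturally in the algebra $\cS$. This takes colimits in $\cS$ to limits.
\end{proof}

\sss{Proof of Theorem \ref{th:abs} and Corollary \ref{c:mod}}
View $T:\cA\to\cH$ as a map of $\cA$-modules. Write $(-)^{\simeq}$ for the space of objects of a category. Lemma~\ref{l:mod} and Theorem~\ref{th:free} give, for every $\cA$-module $\cN$,
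\[
\Map_\cA(\cH,\cN)\isom\G(W)^{\simeq}\isom\cN^{\simeq}=\Map_\cA(\cA,\cN).
\]
The composite is precomposition with $T$, because $T(\one)=\one$. By the Yoneda lemma $T$ is an equivalence. The corollary is then Lemma~\ref{l:mod}. \qed

\subsection{Proof of Theorem \ref{th:free}}\label{ss:free}

By (R2), $\cH$ is the colimit of the $\cH_J$-modules $\cH(YW_J)$ over $Y\in\cY$. So $\G_J(W)=\lim_Y\G_J(Y)$, and hence $\G(W)=\lim_Y\G(Y)$. For the least element $\{e\}$ of $\cY$, evaluation at $\one$ identifies $\G_J(\{e\})=\Fun_{\cH_J}(\cH_J,\cN)$ with $\cN$, compatibly in $J$. Thus $\G(\{e\})=\cN$. The theorem therefore follows from the next proposition.

\begin{prop}\label{p:step}
For $Y\subset Y'$ in $\cY$, restriction $\G(Y')\to\G(Y)$ is an equivalence.
\end{prop}

\begin{proof}
Adding the elements of $Y'-Y$ in order of length, we may assume that $Y'=Y\sqcup\{w\}$. Put $R=R_w$. It is nonempty because $w\ne e$, and it lies in $\cD$ by \S\ref{sss:Br}(c). If $K\in\cD$ contains some $s\in R$, then $ws\in Y$, so $Y'W_K=YW_K$. Hence
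\begin{equation}\label{eq:same}
\G_K(Y')=\G_K(Y)\qquad\text{whenever } K\cap R\ne\vn .
\end{equation}
Consider the following square, which is natural in $J\in\cD^{\opp}$:
\begin{equation}\label{eq:sq}
\vcenter{\xymatrix{
\G_J(Y')\ar[r]\ar[d] & \G_J(Y)\ar[d]\\
\G_{J\cap R}(Y')\ar[r] & \G_{J\cap R}(Y).
}}
\end{equation}
It is Cartesian for every $J$. If $J\cap R\ne\vn$, both horizontal arrows are identities by \eqref{eq:same}. If $J\cap R=\vn$, apply Lemma~\ref{l:cart} below.

Now take the limit over $J$. The map $J\mapsto J\cap R$ is right adjoint to the inclusion of $\{K\mid K\subset R\}$ in $\cD$, so precomposing a contravariant diagram with it does not change the limit. This subposet has greatest element $R$. The limit of the bottom row is therefore $\G_R(Y')\to\G_R(Y)$, which is the identity by \eqref{eq:same}. The limit of the top row is a base change of it, and so is an equivalence.
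\end{proof}

It remains to treat the case $J\cap R=\vn$. Call an exact functor $p:\cC\to\cE$ of stable categories \emph{split} if it has fully faithful left and right adjoints. Call the objects in their essential images \emph{standard} and \emph{costandard}, respectively. The map $\Hom(x,y)\to\Hom(px,py)$ of mapping spectra is an isomorphism if $x$ is standard or $y$ is costandard.

The next lemma is a form of the reconstruction of a recollement from its pieces; see \cite[\S A.8]{HA} and \cite[\S A.2]{CDH}. It takes the place of the pushout criterion used in \cite{LNVY}.

\begin{lemma}\label{l:rec}
Let
\[
\xymatrix{\cC'\ar[r]^{p'}\ar[d]_{g} & \cE'\ar[d]\\ \cC\ar[r]^{p} & \cE}
\]
be a commutative square of exact functors, with $p$ and $p'$ split. Suppose that $g$ preserves standard objects and costandard objects, and restricts to an equivalence $\ker p'\isom\ker p$. Then the square is Cartesian.
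\end{lemma}

\begin{proof}
Let $\Phi=(g,p'):\cC'\to\cC\times_\cE\cE'$. It is fully faithful on a pair $(x,y)$ exactly when the square
\[
\xymatrix{\Hom(x,y)\ar[r]\ar[d] & \Hom(p'x,p'y)\ar[d]\\ \Hom(gx,gy)\ar[r] & \Hom(pgx,pgy)}
\]
is Cartesian. If $x$ is standard or $y$ is costandard, the horizontal arrows are isomorphisms. If $x,y\in\ker p'$, the vertical arrows are. In general, the counit maps a standard object to $x$ with cone in $\ker p'$, and the unit maps $y$ to a costandard object with fiber in $\ker p'$. The square is exact in $x$ and in $y$, so it is always Cartesian.

Given $(c,u)\in\cC\times_\cE\cE'$, take a standard $x$ with $p'x=u$. Since $gx$ is standard, the identity of $u$ lifts to a map $\Phi(x)\to(c,u)$. Its cone lies in $\ker p\times\{0\}=\Phi(\ker p')$. The essential image of a fully faithful exact functor is closed under extensions, so it contains $(c,u)$.
\end{proof}

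\begin{lemma}\label{l:cart}
If $J\cap R=\vn$, the square \eqref{eq:sq} is Cartesian.
\end{lemma}

\begin{proof}
By \S\ref{sss:Br}(a), $w$ is least in $wW_J$. Since $Y$ is down-closed and omits $w$, it is disjoint from $wW_J$. Hence
\begin{equation}\label{eq:sets}
Y'W_J=YW_J\sqcup wW_J,\qquad Y'\cap YW_J=Y .
\end{equation}
We check the hypotheses of Lemma~\ref{l:rec}.

The top arrow is precomposition with the inclusion $i:\cH(YW_J)\to\cH(Y'W_J)$. By (1), we have $\cH_J$-linear adjunctions $i^*\dashv i\dashv i^!$, with $i^*i=\id=i^!i$. So the top arrow is split, with left adjoint $F\mapsto F\circ i^!$ and right adjoint $F\mapsto F\circ i^*$. A functor in $\G_J(Y')$ is standard exactly when it vanishes on $\ker i^!$, and costandard exactly when it vanishes on $\ker i^*$. The same applies to the bottom arrow, with $\vn$ in place of $J$.

By (R1) and \eqref{eq:sets}, $i^!_{YW_J}$ carries $\cH(Y')$ into $\cH(Y)$, so it agrees there with $i_Y^!$. Likewise $i^*_{YW_J}$ agrees there with $i_Y^*$. Thus the left vertical arrow preserves standard and costandard objects.

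Finally, by \eqref{eq:sets} and the universal property of quotients, the functor between the kernels of the two rows is the restriction
\[
\Fun_{\cH_J}\big(\cH(wW_J),\cN\big)\to\Fun_{\cH_\vn}\big(\cH(w),\cN\big).
\]
It is an equivalence by (2).
\end{proof}

This completes the proof of Theorem~\ref{th:free}, and with it that of Theorem~\ref{th:abs}.

\subsection{Linearity of the adjoints cannot be dropped}\label{ss:ex}

We justify Remark~\ref{r:lin}; nothing above depends on this example. Let $W$ be the infinite dihedral group on $I=\{s,t\}$. Give it the Demazure product $*$, for which $x*r$ is the longer of $x$ and $xr$ when $r\in I$.

Write $x\prec y$ if $x,y\ne e$ have the same first letter and the same last letter, and $x$ is shorter than $y$. Demazure multiplication by a generator, on either side, fixes both elements or adds the same letter to both. So $(W,\preceq,*)$ is a monoidal poset. Let $\cH$ be the category of presheaves of spectra on it, with Day convolution. The representable presheaves multiply by $h_x\star h_y=h_{x*y}$. Define $\cH^0$ in the same way from the discrete order.

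In either category, attach to a Bruhat down-closed set $Y$ the presheaves vanishing off $Y$. Since $x\prec y$ implies $x<y$, this subcategory is generated by the $h_y$ with $y\in Y$, and we obtain a recollement structure. The functor $i_Y^!$ is restriction to $Y$ followed by extension by zero. If $YW_J=Y$, the subcategory is preserved by right multiplication by $\cH_J$.

The two elements of a coset $\{w,wr\}$ are incomparable under $\preceq$. Hence both categories satisfy (2), and both give the same diagram $J\mapsto\cH_J$.

In $\cH^0$, the functors $i_Y^*$ and $i_Y^!$ are the projection onto a summand of the $\cH_J$-module $\cH^0$, so (1) holds in full. By Theorem~\ref{th:abs}, $\cH^0$ is the colimit of the diagram. But the comparison functor $\cH^0\to\cH$, $h_x\mapsto h_x$, is not fully faithful: $\Hom(h_s,h_{sts})$ is zero in $\cH^0$ and is the sphere spectrum in $\cH$. So $\cH$ is not the colimit, although it satisfies every hypothesis except the linearity of the adjoints.

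\end{document}
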